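\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\BQ}}
\newcommand{\Zb}{\overline{\BZ}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\s}{\sigma}
\newcommand{\hs}{\hat{\sigma}}
\newcommand{\ot}{\otimes}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Tr}{\operatorname{Tr}}
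\newcommand{\ord}{\operatorname{ord}}
\newcommand{\SL}{\operatorname{SL}}

\title{Higher Gauss sums by reduction modulo a prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the formula of Ng, Schopieray and Wang for the higher Gauss sums of a modular category. The original proof rests on the Galois symmetry theorem of Dong, Lin and Ng, and through it on the congruence subgroup theorem. We obtain the required symmetry directly, by computing the trace of one twist in two ways modulo a prime. As consequences, we recover the arithmetic properties of the higher central charges and their triviality for Drinfeld centers.
\end{abstract}

\maketitle

\section{Introduction}

A classical way to understand a quadratic Gauss sum is to raise it to a prime power $p$. Modulo $p$ this has the same effect as a Galois automorphism, and comparing the two operations proves the law of quadratic reciprocity. In this paper we make the same comparison in a modular category, where the $p$th power becomes the $p$th tensor power.

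The higher Gauss sums $\tau_n(\CC)=\sum_X\theta_X^n\dim(X)^2$ of a modular category $\CC$ were introduced by Ng, Schopieray and Wang \cite{NSW}. Their phases, the higher central charges, give Witt invariants of pseudounitary modular categories \cite{NSW} and obstruct topological boundaries of three-dimensional field theories \cite{KKOSS}. These applications come from the main result \cite[Theorem 4.1]{NSW}, which expresses $\tau_{an}(\CC)$ through a Galois conjugate of $\tau_a(\CC)$ when $n$ is coprime to the order of the T-matrix. It is restated in full as Theorem \ref{thm:main} below.

The proof in \cite{NSW} is a brief calculation, and its difficulty lies in the Galois symmetry of the twists which it quotes. This symmetry was conjectured by Coste and Gannon \cite{CG99}. Bantay \cite{Ban03} derived it in conformal field theory using permutation orbifolds, and Sommerh\"auser and Zhu \cite{SZ} proved it for doubles of semisimple Hopf algebras. For all modular categories it is a theorem of Dong, Lin and Ng \cite[Theorem II]{DLN}. They start from the congruence subgroup theorem of Ng and Schauenburg \cite{NS10}, lift it to linear representations using the Schur multiplier of $\SL_2(\BZ/m\BZ)$, establish the symmetry for Drinfeld centers by means of generalized Frobenius-Schur indicators, and then pass to the general case. To our knowledge this has remained the only route for general modular categories; it is the one used, for instance, in the recent paper \cite{Sch}.

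We prove in Proposition \ref{prop:sym} that
\begin{equation}\label{eq:sym}
\theta_{\hs(X)}=\theta_{\hs(\one)}\,\s^2(\theta_X)
\end{equation}
for every simple object $X$ and every automorphism $\s$ of $\Qb$. This projective form of the symmetry is all that the theorem needs. Take a large prime $p$ at which $\s$ acts as the $p$th power map, and consider the trace of the twist of $\hs(\one)\ot X^{\ot p}$ modulo $p$. The object is congruent to a multiple of $\hs(X)$, which gives the left side of \eqref{eq:sym}. The twist of $X^{\ot p}$ is the $p$th power of a braid whose closure is the unknot, which gives the right side. The argument uses only textbook properties of the S-matrix and Dirichlet's theorem on primes. It involves no representation of $\SL_2(\BZ)$, no Drinfeld center and no indicators, and it does not use the fact from \cite{NS10} that the S-matrix is defined over the field generated by the twists.

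Several ingredients have a history. Lemma \ref{lem:braid} is a form, for the $(p,p)$ torus link, of Murasugi's congruence for periodic links \cite{Mur}; see \cite{CL} for quantum groups and \cite{Qaz} for modular categories. Such congruences are usually taken modulo both $p$ and the differences $\dim(Y)^p-\dim(Y)$. We keep the powers $\dim(Y)^p$ and read them as Galois conjugates. The braid in that lemma appears in the cabling formula of Rosso and Jones \cite{RJ}, and it is a version of the rotation behind the indicators of \cite{NS10}. Traces of such rotations are reduced modulo $p$ in the proofs of the Cauchy theorems of \cite{KSZ,BNRW}. The passage from \eqref{eq:sym} to Theorem \ref{thm:main} is essentially the calculation of \cite{NSW}. What we believe to be new is the proof of \eqref{eq:sym}.

Section \ref{sec:prelim} lists the facts that we quote. Section \ref{sec:main} contains the whole proof. Section \ref{sec:app} recovers the principal consequences drawn in \cite{NSW}, and we close with a question.

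\section{Preliminaries}\label{sec:prelim}

\subsection{Modular categories}
Let $\CC$ be a modular category over $\BC$, which we may take to be strict, with braiding $c$, twist $\theta$ and spherical trace $\Tr$. We write $\OO(\CC)$ for the set of isomorphism classes of simple objects, and $[V:Y]$ for the multiplicity of $Y\in\OO(\CC)$ in an object $V$. Sums over objects run over $\OO(\CC)$. For simple $X$ we regard $\theta_X$ as a scalar, and we set
\[
d_X=\dim(X),\qquad \dim(\CC)=\sum_X d_X^2,\qquad S_{X,Y}=\Tr(c_{Y,X}\circ c_{X,Y}).
\]
The matrix $S$ is symmetric and invertible, and $T_\CC$ is the diagonal matrix of twists. Put $\zeta_m=e^{2\pi i/m}$, and let $\Zb$ be the ring of all algebraic integers. We use the following standard facts; see \cite[Chapters 2 and 3]{BK} and \cite[Sections 8.10--8.18]{EGNO}.

\begin{itemize}
\item[(M1)] The right partial trace of $c_{X,X}$ is $\theta_X$, and $\theta_{V\ot W}=c_{W,V}\,c_{V,W}\,(\theta_V\ot\theta_W)$. In particular, $\Tr(\theta_{X\ot Y})=\theta_X\theta_YS_{X,Y}$ for simple $X$ and $Y$.
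\item[(M2)] Each $d_Y$ is real and nonzero. The maps $\chi_Y\colon X\mapsto S_{X,Y}/d_Y$, for $Y\in\OO(\CC)$, are the distinct ring homomorphisms from the Grothendieck ring of $\CC$ to $\BC$. They take values in $\Zb$, they satisfy $\sum_X\chi_Y(X)\chi_Y(X^*)=\dim(\CC)/d_Y^2$, and $\chi_\one=\dim$.
\item[(M3)] The order $N=\ord(T_\CC)$ is finite (Anderson--Moore and Vafa), and the entries of $S$ lie in some cyclotomic field (de Boer--Goeree and Coste--Gannon; see \cite[Theorem 8.14.7]{EGNO}).
\end{itemize}

Let $\s$ be an automorphism of $\Qb$. By (M2), the rule $\s\circ\chi_Y=\chi_{\hs(Y)}$ defines a permutation $\hs$ of $\OO(\CC)$. In \cite{NSW} the S-matrix is defined with $X^*$ in place of $X$, which gives the same permutation. Applying $\s$ to the sum in (M2) yields
\begin{equation}\label{eq:dim}
d_{\hs(Y)}^2=\s(d_Y^2)\,\frac{\dim(\CC)}{\s(\dim(\CC))}.
\end{equation}

\subsection{Gauss sums and indicators}
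For $m\in\BZ$, define
\[
\tau_m(\CC)=\sum_X\theta_X^m d_X^2\qquad\text{and}\qquad \nu_m(\CC)=\sum_X d_X\,\nu_m(X),
\]
where $\nu_m(X)$ is the $m$th Frobenius-Schur indicator. One has $\tau_1(\CC)\tau_{-1}(\CC)=\dim(\CC)\ne0$ \cite[Section 3.1]{BK}. The indicators, which are periodic in $m\in\BZ$ with period $N$, are given by the generalized Bantay formula \cite[Theorem 7.5]{NS07}:
\[
\nu_m(X)=\frac1{\dim(\CC)}\sum_{Y,Z}[Y\ot Z:X]\,d_Yd_Z\,\theta_Y^m\theta_Z^{-m}.
\]
Multiplying by $d_X$ and summing over $X$ gives, as observed in \cite[Proposition 5.5]{KMN},
\begin{equation}\label{eq:nu}
\nu_m(\CC)=\frac{\tau_m(\CC)\,\tau_{-m}(\CC)}{\dim(\CC)}.
\end{equation}
We need \eqref{eq:nu} only to restate the formula for Gauss sums in terms of indicators.

\section{Galois action on twists and higher Gauss sums}\label{sec:main}

We begin with a congruence that holds for every prime.

\begin{lemma}\label{lem:braid}
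For any prime $p$ and any $X\in\OO(\CC)$,
\[
\sum_Y[X^{\ot p}:Y]\,\theta_Y\,d_Y^p\equiv\theta_X^{p^2}d_X^p\pmod{p\Zb}.
\]
\end{lemma}

\begin{proof}
Let $\beta=\theta_X\,c_{X,X^{\ot(p-1)}}$, the automorphism of $X^{\ot p}$ which twists the first strand and carries it across the others. Then
\begin{equation}\label{eq:beta}
\beta^p=\theta_{X^{\ot p}}\qquad\text{and}\qquad\Tr(\beta)=\theta_X^p\,d_X.
\end{equation}
The first equality is the usual description of the full twist. Explicitly, the hexagon axioms and naturality give $c_{B,C\ot A}\,c_{A,B\ot C}=c_{A\ot B,C}\,(c_{B,A}c_{A,B}\ot\id_C)$. Taking $A=X^{\ot k}$ and $B=X$, we find by (M1) and induction that $\beta^k=c_{X^{\ot k},X^{\ot(p-k)}}(\theta_{X^{\ot k}}\ot\id)$ for $1\le k\le p$. For the second equality, close the strands one at a time from the right. By (M1), each of the $p-1$ crossings contributes a factor $\theta_X$.

Since $\beta$ has finite order, it is diagonalizable on each multiplicity space $\CC(Y,X^{\ot p})$. So $X^{\ot p}=\bigoplus_iY_i$, where $Y_i$ is simple and $\beta$ acts on $Y_i$ by a root of unity $\lambda_i$. Now \eqref{eq:beta} says that
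\[
\lambda_i^p=\theta_{Y_i}\qquad\text{and}\qquad\sum_i\lambda_i\,d_{Y_i}=\theta_X^p\,d_X.
\]
Raise the last equation to the $p$th power, which is an additive operation modulo $p$.
\end{proof}

Now fix an automorphism $\s$ of $\Qb$ and write $U=\hs(\one)$. As $\chi_U=\s\circ\dim$, we have
\begin{equation}\label{eq:U}
S_{U,Y}=d_U\,\s(d_Y)\qquad\text{for all }Y\in\OO(\CC).
\end{equation}
By (M3), the entries of $S$ and $T_\CC$ lie in some field $\BQ(\zeta_M)$. By Dirichlet's theorem there are infinitely many primes $p$ with $\s(\zeta_M)=\zeta_M^p$. Choose one which does not divide the norm of the nonzero algebraic integer $N\det S$, and let $\fp$ be a maximal ideal of $\Zb$ containing $p$. From now on, $\equiv$ denotes congruence modulo $\fp$. Then
\begin{equation}\label{eq:frob}
\s(x)\equiv x^p\qquad\text{for every algebraic integer }x\in\BQ(\zeta_M),
\end{equation}
because such an $x$ lies in $\BZ[\zeta_M]$. Moreover, the product
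\[
N\det S=N\cdot\det\big(\chi_Y(Z)\big)_{Y,Z}\cdot\prod_Yd_Y
\]
is not in $\fp$. Hence $N$, every $d_Y$, and the matrix $(\chi_Y(Z))$ are invertible modulo $\fp$.

\begin{lemma}\label{lem:fusion}
For any $X,Y\in\OO(\CC)$,
\[
[U\ot X^{\ot p}:Y]\,d_Y\equiv d_U\,\s(d_X)\,\delta_{Y,\hs(X)}.
\]
\end{lemma}

\begin{proof}
Let $Z\in\OO(\CC)$. Since $d_Y\chi_Y(Z)=S_{Y,Z}=d_Z\chi_Z(Y)$ and $\chi_Z$ is a ring homomorphism,
\begin{align*}
\sum_Y[U\ot X^{\ot p}:Y]\,d_Y\,\chi_Y(Z)&=S_{U,Z}\,\chi_Z(X)^p\\
&\equiv d_U\,\s(d_Z)\,\s(\chi_Z(X))&&\text{by \eqref{eq:U} and \eqref{eq:frob}}\\
&=d_U\,\s\big(d_X\,\chi_X(Z)\big)\\
&=d_U\,\s(d_X)\,\chi_{\hs(X)}(Z).
\end{align*}
The characters $\chi_Y$ are linearly independent modulo $\fp$, so we may compare coefficients.
\end{proof}

\begin{proposition}\label{prop:sym}
For any automorphism $\s$ of $\Qb$ and any $X\in\OO(\CC)$,
\[
\theta_{\hs(X)}=\theta_{\hs(\one)}\,\s^2(\theta_X).
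\]
\end{proposition}

\begin{proof}
Decomposing $U\ot X^{\ot p}$ into simple objects, we get from Lemma \ref{lem:fusion} that
\[
\Tr(\theta_{U\ot X^{\ot p}})\equiv d_U\,\s(d_X)\,\theta_{\hs(X)}.
\]
Decomposing only $X^{\ot p}$, we get from (M1), \eqref{eq:U}, \eqref{eq:frob} and Lemma \ref{lem:braid} that
\[
\Tr(\theta_{U\ot X^{\ot p}})=\theta_U\,d_U\sum_Y[X^{\ot p}:Y]\,\theta_Y\,\s(d_Y)\equiv d_U\,\s(d_X)\,\theta_U\,\theta_X^{p^2}.
\]
The common factor $d_U\s(d_X)\equiv d_Ud_X^p$ is invertible modulo $\fp$, so $\theta_{\hs(X)}\equiv\theta_U\theta_X^{p^2}$. Both sides are $N$th roots of unity, and these remain distinct modulo $\fp$ because $p\nmid N$. Thus $\theta_{\hs(X)}=\theta_U\theta_X^{p^2}=\theta_U\s^2(\theta_X)$.
\end{proof}

\begin{theorem}[{\cite[Theorem 4.1]{NSW}}]\label{thm:main}
Let $\CC$ be a modular category and $N=\ord(T_\CC)$. Let $n,\tilde n$ be integers with $n\tilde n\equiv1\pmod N$, and let $\s$ be any automorphism of $\Qb$ with $\s(\zeta_N)=\zeta_N^{\tilde n}$. Then, for every $a\in\BZ$,
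\begin{align}
\tau_{an}(\CC)&=\s(\tau_a(\CC))\,\frac{\dim(\CC)}{\s(\dim(\CC))}\,\theta_{\hs(\one)}^{an},\label{eq:tau}\\
\nu_{an}(\CC)&=\s(\nu_a(\CC))\,\frac{\dim(\CC)}{\s(\dim(\CC))}.\label{eq:nun}
\end{align}
In particular $\tau_n(\CC)\ne0$, so the $n$th central charge $\xi_n(\CC)=\tau_n(\CC)/|\tau_n(\CC)|$ is defined.
\end{theorem}

\begin{proof}
Since $\s^2(\theta_X^n)=\theta_X^{\tilde n}=\s(\theta_X)$, Proposition \ref{prop:sym} gives $\theta_{\hs(X)}^{an}=\theta_{\hs(\one)}^{an}\s(\theta_X^a)$. Together with \eqref{eq:dim}, this shows that
\[
\tau_{an}(\CC)=\sum_X\theta_{\hs(X)}^{an}\,d_{\hs(X)}^2=\theta_{\hs(\one)}^{an}\,\frac{\dim(\CC)}{\s(\dim(\CC))}\sum_X\s(\theta_X^a\,d_X^2),
\]
which is \eqref{eq:tau}. Multiplying the instances of \eqref{eq:tau} for $a$ and $-a$ and using \eqref{eq:nu}, we obtain \eqref{eq:nun}. The last assertion is the case $a=1$, as $\tau_1(\CC)\ne0$.
\end{proof}

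\begin{example}
Let $\CC$ be the Fibonacci category, with $X^{\ot2}=\one\oplus X$, $d_X=\varphi=(1+\sqrt5)/2$ and $\theta_X=\zeta_5^2$. If $\s(\zeta_5)=\zeta_5^2$, then $\hs$ exchanges $\one$ and $X$, and we may take $p=2$. Lemma \ref{lem:braid} states that $1+\theta_X\varphi^2\equiv\theta_X^4\varphi^2$ modulo $2$, which one checks from $\theta_X+\theta_X^4=-\varphi$ and $\varphi^3=2\varphi+1$. Lemma \ref{lem:fusion} reflects the decomposition $U\ot X^{\ot2}=\one\oplus2X$. Proposition \ref{prop:sym} becomes $1=\theta_X\cdot\theta_X^4$.
\end{example}

\section{Central charges and Drinfeld centers}\label{sec:app}

We check that the main consequences of the theorem in \cite{NSW} also require no appeal to \cite{DLN}. An algebraic integer is a \emph{$d$-number} if it divides all of its Galois conjugates in $\Zb$. Keep the notation of Theorem \ref{thm:main}.

\begin{corollary}[{cf.\ \cite[Corollary 4.2]{NSW}}]\label{cor:root}
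The central charge $\xi_n(\CC)$ is a root of unity, and $\tau_n(\CC)$ is a $d$-number.
\end{corollary}

\begin{proof}
We use that $\alpha=\tau_1(\CC)/\tau_{-1}(\CC)$ is a root of unity \cite[Theorem 3.1.19]{BK} and that $\dim(\CC)$ is a $d$-number \cite[Corollary 1.4]{Ost}. As $\tau_{-n}(\CC)=\overline{\tau_n(\CC)}$, equation \eqref{eq:tau} gives
\[
\xi_n(\CC)^2=\s(\alpha)\,\theta_{\hs(\one)}^{2n}\qquad\text{and}\qquad\tau_n(\CC)^2=\xi_n(\CC)^2\,\frac{\dim(\CC)}{\s(\dim(\CC))}\,\dim(\CC).
\]
So $\xi_n(\CC)$ is a root of unity, and $\tau_n(\CC)^2$ is a unit multiple of $\dim(\CC)$. Both claims follow.
\end{proof}

\begin{corollary}[{cf.\ \cite[Lemma 4.3 and Theorem 4.4]{NSW}}]\label{cor:center}
If $\CC=\ZZ(\DD)$ for a spherical fusion category $\DD$, then
\[
\theta_{\hs(\one)}=1,\qquad\tau_n(\CC)=\frac{\dim(\DD)^2}{\s(\dim(\DD))},\qquad\xi_n(\CC)=1.
\]
\end{corollary}

\begin{proof}
Let $F\colon\CC\to\DD$ be the forgetful functor and $I$ its adjoint. We recall that $\dim I(\one)=\tau_1(\CC)=\dim(\DD)$ and $\dim(\CC)=\dim(\DD)^2$ \cite{Mug}, and that $\Tr(\theta_{I(V)})=\dim(\DD)[V:\one]$ for $V\in\DD$ \cite[Theorem 4.1]{NS07}. Since $I(F(U))\cong U\ot I(\one)$, it follows from (M1) and \eqref{eq:U} that
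\[
\dim(\DD)\,[F(U):\one]=\Tr(\theta_{U\ot I(\one)})=\theta_U\,d_U\sum_Y[I(\one):Y]\,\theta_Y\,\s(d_Y).
\]
A simple summand $Y$ of $I(\one)$ has $\theta_Y=1$. Indeed, $\one$ is then a summand of $F(Y)$, and by naturality of the half-braiding the partial trace of $c_{Y,Y}$ is the identity on that summand. So the right side equals $\theta_Ud_U\s(\dim(\DD))\ne0$. Hence $U$ is itself a summand of $I(\one)$, and $\theta_U=1$. The remaining claims follow from \eqref{eq:tau} and the total positivity of $\dim(\DD)$.
\end{proof}

The proof of the Witt invariance of higher central charges in \cite[Theorem 6.1]{NSW} uses the Galois action only through Theorem \ref{thm:main} and these two corollaries. It therefore applies without change.

\section{Questions}

The Galois symmetry in \cite{DLN} says slightly more than Proposition \ref{prop:sym}. It also identifies the constant $\theta_{\hs(\one)}$ as $\gamma/\s^2(\gamma)$, where $\gamma^3=\xi_1(\CC)$. We have neither used nor reproved this identification.

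\begin{question}
Can the equality $\theta_{\hs(\one)}=\gamma/\s^2(\gamma)$ be obtained from a similar congruence, for instance one for periodic $3$-manifolds?
\end{question}

\end{document}
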